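# Encoding molecular structures with fidelities that track chemical distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum machine learning (QML) on chemical data needs encodings that keep similar molecules close and different molecules apart. The quantum molecular structure encoding (QMSE) of Boy *et al.* assigns one qubit to each atom and admits chain contraction. However, it depends on the order of the atoms, and no bound relates its fidelity to chemical similarity. Here we introduce an encoding that depends only on the molecular graph and uses $(2+o(1))\log_2N$ qubits for $N$ atoms. For every pair of molecules the fidelity is at least $1/25$, and its logarithm determines the chemical (graph edit) distance within a factor $O(c\log N)$, where $c$ is the largest number of rings in one ring system. The corresponding factor for QMSE is $\Omega(N)$, already for unbranched chains. The circuits can be constructed in polynomial time, and common fragments can be discounted without aligning the molecules. For molecules of bounded treewidth with arbitrarily large ring systems, we obtain a factor $O(\log N)$ for the chemical distance per mole.

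## I. Introduction

The encoding of a molecule as a quantum state fixes which molecules a QML model can regard as alike. A useful encoding should give the same state however the molecule is written, respond mildly to a small structural change, and separate molecules that are far apart. It should also avoid exponentially small fidelities, which cannot be resolved with a polynomial number of measurements [2].

Boy *et al.* [1] introduced QMSE, in which atoms and bonds become one- and two-qubit rotations. They gave an injectivity theorem for SMILES strings. They also proved a chain-contraction theorem: with one encoding layer, a fragment occupying the same qubits in two molecules can be removed without changing their fidelity. The circuits are shallow and easy to interpret. Their evidence for good state separation is numerical, and they leave both exponential concentration and the dependence on atom order for future work.

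Miller and Lee [3] removed the dependence on order by sorting the output distribution of a circuit with one qubit per vertex. Their injectivity theorem assumes exact arithmetic and does not bound the size of the separation. Naik and Krishnan [4] showed that compositional encoders can give different isomers identical or nearly identical outputs. Classical representations have related defects: Blake *et al.* [5] report both collisions and poor calibration against a common-subgraph distance.

That distance is a form of the chemical distance of Dugundji and Ugi [6], which counts the bonds broken and formed between two structures. It is NP-hard to compute even for trees [7]. The closest low-distortion embeddings known to us concern ordered data. Cormode and Muthukrishnan [8] embedded string edit distance with moves into $\ell_1$ with distortion $O(\log N\log^*N)$. Garofalakis and Kumar [9] obtained $O(\log^2N\log^*N)$ for ordered trees. Both use the given order to break symmetry, and neither treats rings.

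We construct a *quantum molecular assembly encoding* (QMAE), whose fidelity $F$ satisfies

$$
\frac{d(P,Q)}{40N}\;\le\;-\ln F(P,Q)\;\le\;O\!\left(\frac{c\log N}{N}\right)d(P,Q)
$$

for all molecules $P,Q$ with at most $N$ atoms. Here $d$ is the chemical distance and $c\ge1$ bounds the number of rings in each ring system. The total number of rings and their sizes are unrestricted. The main step is an $\ell_1$ embedding of $d$ with distortion $O(c\log N)$.

The construction draws on locally consistent parsing [8,10], the compression of repeats [11], and tree contraction with its stability analysis [12,13]. For unbranched chains it is a randomised variant of these methods. The new work lies in treating unordered branches, rings and symmetries together, so that a broken ring bond has only a limited effect. The passage to quantum states combines random Fourier features [14] with quantum fingerprinting [15].

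Section II identifies two limitations of QMSE. Section III defines QMAE and proves its combinatorial properties. Section IV derives the fidelity bounds and treats bounded treewidth. Sections V and VI discuss the scope of the results and the questions that remain.

## II. Atom-wise encoding

A *molecule* is a finite simple graph of maximum degree four, taken up to isomorphism, whose atoms and bonds carry labels from fixed finite sets. It need not be connected, and $P+Q$ denotes a disjoint union.

An *edit* inserts or deletes one bond or one isolated atom. The *chemical distance* $d(P,Q)$ is the least number of edits that turn $P$ into $Q$. Equivalently, it is the least number of atoms and bonds left unmatched by an isomorphism between a subgraph of $P$ and a subgraph of $Q$. A shortest sequence of edits can therefore be chosen to pass only through subgraphs of $P$ and $Q$.

We write $F(P,Q)=|\langle\psi_Q|\psi_P\rangle|^2$. The *distortion* of an encoding is the ratio of the largest to the smallest value of $-\ln F/d$ over pairs of distinct molecules.

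Default QMSE applies $R_y(\mathcal Z^3/2)$ to the qubit of each atom of atomic number $\mathcal Z$. It then applies $R_{xx}(\mathcal Z_\alpha\mathcal Z_\beta/b_{\alpha\beta})$ to each bond of order $b_{\alpha\beta}$.

**Property 1.** *With one layer and chains written from either end, default QMSE has distortion $\Omega(N)$.*

*Proof.* Let $N=2m+3$, $P=\mathrm{C(OC)}_m\mathrm{CC}$ and $Q=\mathrm{CC(OC)}_m\mathrm C$. These differ by two edits, which move one methyl group. In either direction of writing, the oxygen atoms occupy even positions in $P$ and odd positions in $Q$. All but two of the bond gates cancel in the overlap. Among the qubits untouched by those two gates, $N-5$ carry carbon in one molecule and oxygen in the other. Each contributes a factor $\cos^2[(256-108)/2]<0.03$, so $F<0.03^{N-5}$.

An unbranched alkane and the alcohol obtained by replacing its terminal carbon by oxygen are four edits apart. Their overlap has real part $\cos6\cos74$, so $F>0.02$ for every $N$. ∎

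Removing the dependence on order has a price, because exact chain contraction must then be relaxed.

**Property 2.** *An encoding that is independent of atom order and satisfies the chain-contraction identity of Ref. [1] is not injective.*

*Proof.* The strings OC–CC and CC–CO both describe propan-1-ol, so their fidelity is one. Inserting NC into the marked bond gives OCNCCC and CCNCCO. These are different molecules, but the identity gives them fidelity one. ∎

## III. Quantum molecular assembly encoding (QMAE)

### A. Assembly fingerprint

A *ring system* is a maximal 2-edge-connected subgraph that contains a cycle. Its number of rings is its number of bonds, minus its number of atoms, plus one. A bond on no ring is a *bridge*. Fix a size bound $N\ge2$.

We assemble a molecule from its atoms. Initially every atom is *free* and every bond is *open*. Atoms are gradually merged into *blocks*. A block is connected by closed bonds and has at most two open bond ends. We use the following terms.

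- A *leaf* is a block with exactly one open end. It is everything on one side of a bridge.
- A *link* is an open bond with both ends in blocks. Links form paths and cycles.
- A free atom is *ready* if at most two of its bonds lead to something other than a leaf.
- A ring system is *unfinished* if one of its bonds is open. It is *ready* if it is unfinished, contains no link and no ready atom, and has at most two open bridges that lead to something other than a leaf.

The *type* of an open end is the isomorphism class of its block, with the open ends marked and this end singled out. The type of a link consists of its label and the unordered pair of its end types. A *run* is a maximal sequence of consecutive links of one type.

In each round, every possible link type receives an independent fair coin. The coins are shared by all molecules. A round has three steps.

1. **Closure.** Each ready ring system is merged, with the blocks that meet it and its adjacent leaves, into one block.
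2. **Release.** Each ready atom is merged with its adjacent leaves, if any, into one block.
3. **Linking.** A run is *selected* if its coin shows heads and the coins of its adjacent runs show tails. All links of a selected run are closed. In any other run, all links except the first and last are closed. A run that forms a whole cycle is closed entirely.

Two adjacent runs are never both selected. Hence each connected set of links closed in step 3 lies in a single run. We call such a set a *segment*. After $T=\lceil1000\ln N\rceil$ rounds, any bonds still open are closed in one final move per component.

A ring bond never leads to a leaf. The rules therefore imply:

> **(S)** If an atom of an unfinished ring system lies in a block, then it has exactly two ring bonds, and everything behind its bridges lies in the same block. Both open ends of that block are on ring bonds.

Identify a molecule with the formal sum of its components. The *reaction* of a move is the formal difference $r=(\text{product})-(\text{sum of the merged parts})$, where each part retains its closed bonds. The assembly emits named tokens:

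- Each atom emits one token naming its label.
- Each bond closed by a closure, release or final move emits one token naming the reaction $r$.
- Each link of type $\tau$ closed in step 3 emits one token named $\tau$.
- Each segment of type $\tau$ with reaction $r$ emits six tokens named $(\tau,r)$.

The *assembly fingerprint* $\Phi(P)$ counts the tokens of each name. It does not depend on atom order, it satisfies $\Phi(P+Q)=\Phi(P)+\Phi(Q)$, and $\|\Phi(P)\|_1\le15N$ if $P$ has at most $N$ atoms.

For example, all four atoms of but-2-ene are released in the first round. Its links then have types $\tau_1,\tau_2,\tau_1$. If only the coin of $\tau_1$ shows heads, the two outer links close and emit identical tokens. The double bond closes in a later round.

### B. Quantum circuit representation

Choose a bandwidth $\gamma>0$ and a power of two $M$. For $t=1,\dots,M$, let $\Phi^t$ be the fingerprint defined by an independent set of coins. For each token name $\nu$, let $\theta_{t\nu}$ be an independent Cauchy variable of scale $\gamma$. These random choices are made once and used for all molecules. Define

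$$
\varphi_t(P)=\sum_\nu\theta_{t\nu}\Phi^t_\nu(P),\qquad
|\psi_P\rangle=\frac1{\sqrt{2M}}\sum_{t=1}^M|t\rangle\left(e^{-i\varphi_t(P)}|0\rangle+e^{i\varphi_t(P)}|1\rangle\right).
\tag{1}
$$

This state has $1+\log_2M$ qubits. It is prepared by Hadamard gates and one uniformly controlled $R_z$ rotation, which costs $M$ rotations and $M$ CNOT gates [16].

Canonical forms of labelled graphs of bounded degree are computable in polynomial time [17], so all types and token names are too. Each random value is drawn when first needed and then stored. The circuit can thus be constructed in time polynomial in $N$ and $M$.

Since $\mathbb E\cos(\theta z)=e^{-\gamma|z|}$ for a Cauchy variable $\theta$,

$$
\langle\psi_Q|\psi_P\rangle=\frac1M\sum_t\cos[\varphi_t(P)-\varphi_t(Q)],\qquad
\mathbb E\langle\psi_Q|\psi_P\rangle=\mathbb E\,e^{-\gamma D},
\tag{2}
$$

where $D=\|\Phi(P)-\Phi(Q)\|_1$. It remains to compare $D$ with $d$.

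### C. Properties of the assembly fingerprint

For an integer combination $v$ of connected molecules, let $\|v\|$ be the least number of terms in an expression $v=\sum_i(G_i-H_i)$, where each $G_i$ is one edit from $H_i$. This quantity obeys the triangle inequality. Our first property says that a common fragment cannot act as a catalyst. Its proof is the path-following argument of Garsia and Milne [18].

**Property 3 (cancellation).** *For all molecules $P,Q,J$, we have $d(P+J,Q+J)=d(P,Q)=\|P-Q\|$.*

*Proof.* Clearly $d(P+J,Q+J)\le d(P,Q)$. Take an optimal matching $\sigma$ from $P+J$ to $Q+J$. Starting from an atom or bond of $P$, apply $\sigma$ repeatedly while the image lies in $J$. By injectivity these trajectories are finite and disjoint. Each ends either in $Q$ or at an item on which $\sigma$ is undefined.

If a bond reaches $Q$, its end atoms accompany it, so the trajectories define a matching from $P$ to $Q$. Its unmatched items in $P$ inject into those of $\sigma$ in $P+J$. Reversing $\sigma$ gives the same statement for $Q$. This proves the first equality.

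Clearly $\|P-Q\|\le d(P,Q)$. Conversely, suppose $P-Q=\sum_{i=1}^n(G_i-H_i)$ and put $J=\sum_iH_i$. Then $P+J=Q+\sum_iG_i$ is within $n$ edits of $Q+J$, so $d(P,Q)\le n$. ∎

**Property 4 (separation).** *For every outcome of the coins, $d(P,Q)\le\|\Phi(P)-\Phi(Q)\|_1$.*

*Proof.* A molecule equals the sum of its atoms and of the reactions in its assembly. Subtract these expressions for $P$ and $Q$, and cancel terms of the same name. An atom has norm one. A closure, release or final reaction that closes $b$ bonds has norm at most $b$ and emits $b$ tokens. The surviving terms of these kinds are therefore paid for by the corresponding token differences.

Now fix a link type $\tau$ with end types $\alpha,\beta$. Traversed in a given direction, a link is either $(\alpha,\beta)$ or $(\beta,\alpha)$. Within a run, each directed link determines the next and the previous one, because an end type determines the other end type of its block. A segment with at least three links is therefore periodic, with period at most two. Up to reflection there is at most one infinite chain of this kind.

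If this chain exists, number its links and let $g_\ell$ be the reaction that closes links $1,\dots,\ell$. Otherwise put $g_\ell=0$. In both cases $g_0=0$. For every segment of type $\tau$ with $\ell$ links and reaction $r$, we claim that

$$
\|g_\ell-g_m\|\le|\ell-m|,\qquad
\|g_{\ell+m}-g_\ell-g_m\|\le2,\qquad
\|r-g_\ell\|\le4.
\tag{3}
$$

The first bound holds because adding a link is one edit. For the second, take $m\ge1$ and omit link $\ell+1$. The last $m-1$ links are a translate of $[1,m-1]$ or $[2,m]$, so their reaction is within one edit of $g_m$.

The third bound is immediate for $\ell\le2$. A longer path is a translate of $[1,\ell]$ or $[2,\ell+1]$, and both are within one edit of $[1,\ell+1]$. A longer cycle becomes a path of $\ell-1$ links after one edit, and that path is within one edit of $g_\ell$.

Suppose $p$ segments of type $\tau$ survive the cancellation, with $\ell$ links in total from $P$ and $\ell'$ from $Q$. By Eq. (3), their signed sum is within $6p$ of $g_\ell-g_{\ell'}$. Its norm is therefore at most $6p+|\ell-\ell'|$. This is exactly the total difference in the tokens named $(\tau,r)$ and $\tau$. Summing over $\tau$ and applying Property 3 completes the proof. ∎

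**Property 5 (termination).** *For a molecule with at most $N$ atoms, the final moves emit at most 22 tokens in expectation.*

*Proof.* We form a forest $\mathcal T$. Its *heavy* vertices are the free atoms on no ring and the unfinished ring systems, each taken with the blocks that meet it. Its *light* vertices are the other blocks that have an open end, except for leaves attached to a free atom. Its edges are the open bridges between these vertices.

Let $h$ and $l$ count the heavy and light vertices. Let $q$ and $u$ count the links and ready atoms within unfinished ring systems. Define

$$
W=8h+4l+q+3u.
$$

A closure, or the release of an atom on no ring, lowers $W$ by at least four. Releasing a ring atom lowers $u$ by one and raises $q$ by at most two. Closing a link lowers $l$ or $q$ by one.

A ring atom can become ready only when a neighbouring vertex drops out of $\mathcal T$ as a leaf, and the net change in $W$ is then negative. Such a leaf never returns, since it is merged together with its free neighbour. Thus every closure, release and closed link lowers $W$ by at least one.

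Let $m$ be the total number of ready systems, ready atoms and links at the start of a round. The ready systems and atoms are all merged in that round. Each link closes with probability at least $1/8$. The expected decrease of $W$ is therefore at least $m/8$.

A heavy vertex of degree at most two is ready, or contains a link or a ready atom, so there are at most $m$ of these. At most $2m$ light vertices are incident with links. Every other light vertex has two heavy neighbours, so there are at most $h$ of those.

A forest has at least as many vertices of degree one as of degree three or more. Hence $h\le4m$, $l\le6m$ and $W\le59m$. Each round consequently multiplies $\mathbb EW$ by at most $1-1/472$.

Initially $W\le11N$, and $W\ge1$ while any bond is open. A bond remains open after $T$ rounds with probability at most $11/N$, and there are at most $2N$ bonds. ∎

**Property 6 (stability).** *Let $G$ have at most $N$ atoms and at most $c$ rings in each ring system, with $c\ge1$. If $G'$ is obtained from $G$ by one deletion, then $\mathbb E\|\Phi(G)-\Phi(G')\|_1=O(c\log N)$.*

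*Proof.* Deleting an isolated atom removes one token, so let $G'$ be obtained by deleting a bond $e=xy$.

**Set-up.** A *node* is a ring system or an atom on no ring. Nodes and bridges form a forest. Let $K$ be the union of the one or two nodes of $G$ that contain $x$ and $y$. A *branch* is a component of $G-K$ adjacent to $K$. It is attached by a single bridge to an atom of $K$, called its *root*.

Let $A_0$ consist of $x$, $y$ and the atoms of $K$ with three or more ring bonds in $G$. A system with $\rho$ rings has at most $2\rho-2$ such atoms, so $|A_0|\le4c$. Every ring system of $G$ or $G'$ within $K$ meets $A_0$. All other ring systems are common to both molecules.

Run the two assemblies with the same coins. We maintain a set of atoms $A$, initially $A_0$, with three properties:

1. In each assembly, every block lies inside or outside $A$. Outside $A$, the two assemblies have the same blocks and free atoms.
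2. Every component of the induced graph $G[A]$ meets $A_0$.
3. Every atom of $A\setminus A_0$ lies in a block in at least one assembly.

An *exit* is a bond with exactly one end in $A$. It is open in both assemblies. An exit is *live* if its end in $A$ lies in a block in at least one assembly.

**Updating $A$.** Call a closure or release *affected* if its ring system or atom meets $A$ or is incident with a live exit. Add to $A$ the blocks produced by affected moves in either assembly. Unaffected moves occur identically in both assemblies, so they are disjoint from the affected ones. Properties 1–3 of $A$ persist.

In a linking step, consider each live exit whose outer end lies in a block. Starting at this block, follow the maximal path of links outside $A$, and divide this path into runs. Add to $A$ the starting block and the blocks of the first run. Add those of the second run as well if its coin shows heads.

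The next run on the path, if there is one, cannot be selected in either assembly: either its own coin shows tails, or the preceding coin shows heads. Its first link therefore stays open in both. Every run that was not added has the same neighbouring types in both assemblies and is treated identically. Again the three properties persist.

**Counting tokens.** Initially *mark* all bonds with an end in $A_0$. Whenever a set is added to $A$, mark every previously open bond with an end in that set, except the interior links of the added runs. Those interior links close at once in both assemblies, with the same type.

Before the final moves, an unmarked bond therefore emits the same token in both assemblies. A segment that is not common to both either contains a marked bond or is the interior of an added run. Consequently

$$
\|\Phi(G)-\Phi(G')\|_1\le14\,(\text{marked bonds})+12\,(\text{added runs})+(\text{tokens of final moves}).
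\tag{4}
$$

**Counting live exits.** We use the following observation.

> **(B)** Suppose a node $Z$ of $G$ or $G'$ meets $A$ and, in that assembly, is an atom in a block or a finished ring system. Then at most two bridges at $Z$ have an atom outside $A$ behind them.

Indeed, all but two of its bridges led to leaves. These leaves joined the block of $Z$, which lies inside $A$.

Each atom of $K\setminus A_0$ has exactly two bonds in $K$. Since $G[A]$ has no component avoiding $A_0$, each exit within $K$ can be traced back along such atoms to its own bond end at $A_0$. There are thus at most $4|A_0|\le16c$ exits within $K$.

Call a branch *active* if it is not contained in $A$, its root lies in $A$, and its root lies in a block in at least one assembly. The set $A$ can enter a branch only after the root has joined a block. Hence only active branches have live exits, where the attaching bridge counts as part of the branch.

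There are at most eight active branches. To see this, take an assembly in which the root lies in a block, and let $Z$ be the node of that molecule containing the root. By (S), $Z$ is not an unfinished ring system, so (B) applies and $Z$ carries at most two active branches.

In $G$, the set $K$ contains at most two nodes. The same holds in $G'$ if $e$ is a bridge. Otherwise every bridge of $K-e$ separates $x$ from $y$, so the nodes of $K-e$ form a path. By (B), $Z$ must then be the first or last node on this path that carries a branch not contained in $A$. Each assembly thus accounts for at most four active branches.

Each active branch has at most two exits. If $A$ misses the branch, its only exit is the attaching bridge. Otherwise $A$ meets it in a connected set, and there are two cases.

- Suppose $A$ meets a ring system $R$ of the branch that is unfinished in both assemblies. By (S), the atoms of the connected set $A\cap R$ have two ring bonds each, and all atoms of the branch behind their bridges lie in $A$. By connectedness, $A$ misses everything behind the other bridges at $R$. The exits are the at most two ring bonds leaving $A\cap R$.
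- Otherwise every node of the branch that meets $A$ lies inside $A$ and satisfies (B). Three exits would have a median node with three bridges leading to atoms outside $A$, contradicting (B).

At all times there are therefore at most $16c+16$ live exits.

**Counting marks.** A release step marks at most four new bonds per live exit. A linking step marks at most five and adds at most two runs per live exit.

A ready system with $\rho$ rings has at most $2\rho$ free atoms. At most $2\rho-2$ of them have three or more ring bonds, and at most two others have a bridge leading to something other than a leaf. Every open bond touching the new block has an end at one of these atoms, so the closure marks at most $8\rho$ bonds.

In each assembly, the systems within $K$ have at most $2c$ rings in total. A system in a branch enlarges $A$ only if it contains, or is incident with, one of the at most 16 exits of active branches. A closure step therefore marks $O(c)$ bonds.

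Each round contributes $O(c)$ to Eq. (4). There are $T=O(\log N)$ rounds, and Property 5 bounds the last term in expectation. ∎

## IV. Results

### A. Fidelity and chemical distance

Summing Property 6 along a shortest sequence of edits, and using Property 4, gives the classical embedding.

**Theorem 1.** *There is an absolute constant $C$ with the following property. If $P$ and $Q$ have at most $N$ atoms and at most $c$ rings in each ring system, with $c\ge1$, then $D=\|\Phi(P)-\Phi(Q)\|_1$ satisfies*

$$
D\ge d(P,Q)\ \text{ always},\qquad \mathbb ED\le Cc\ln N\cdot d(P,Q).
$$

In particular, $D$ is a randomised polynomial-time $O(c\log N)$-approximation to the chemical distance. The next property transfers such bounds to fidelities. It applies to any feature map used in Eq. (1).

**Property 7.** *Let $\delta$ be a distance on a set of $n\ge2$ molecules, with $\delta\ge1/3$ on distinct pairs. Suppose that $\delta\le D\le\Lambda$ always and that $\mathbb ED\le\kappa\delta$, where $\kappa$ may depend on the pair. Take $\gamma=1/\Lambda$. For a suitable $M=O(\Lambda\log n)$, with probability at least $0.99$ all pairs satisfy*

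$$
F\ge\frac1{25},\qquad \frac{3\delta}{4\Lambda}\le-\ln F\le\frac{5\kappa\delta}{\Lambda}.
$$

*Proof.* Fix a distinct pair and put $\eta=1-\mathbb Ee^{-\gamma D}$. Since $\gamma D\le1$,

$$
\gamma\delta/2\le\eta\le\min\{\gamma\kappa\delta,\,1-1/e\}.
$$

By Eq. (2), $\hat\eta=1-\langle\psi_Q|\psi_P\rangle$ is an average of $M$ independent variables in $[0,2]$ with mean $\eta\ge1/(6\Lambda)$. Chernoff's bound gives

$$
\Pr\big(|\hat\eta-\eta|>\eta/4\big)\le2e^{-M\eta/96}.
$$

A union bound excludes this event for all pairs. Then $\hat\eta<0.791$, so $F=(1-\hat\eta)^2\ge1/25$ and $2\hat\eta\le-\ln F\le4\hat\eta$. The stated bounds follow. ∎

**Theorem 2.** *For each $N$, QMAE can be chosen on $2\log_2N+\log_2\log_2N+O(1)$ qubits so that all molecules $P,Q$ with at most $N$ atoms satisfy*

$$
F(P,Q)\ge\frac1{25},\qquad
\frac{d(P,Q)}{40N}\le-\ln F(P,Q)\le\frac{Cc\ln N}{6N}\,d(P,Q).
\tag{5}
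$$

*Here $c\ge1$ bounds the number of rings in each ring system of $P$ and $Q$, and the encoding does not depend on $c$. A random choice succeeds with probability at least $0.99$.*

*Proof.* There are $N^{O(N)}$ such molecules. Apply Property 7 with $\delta=d$, $\Lambda=30N$ and $\kappa=Cc\ln N$. This gives $M=O(N^2\log N)$. ∎

The qubit count is optimal within a factor $2+o(1)$. The lower bound in Eq. (5) places the states of $2^{\Omega(N)}$ chains at mutual distances $\Omega(N^{-1/2})$. By a volume bound, a space of dimension $s$ holds at most $N^{O(s)}$ such unit vectors. Hence $s=\Omega(N/\log N)$.

Chain contraction now takes a form that requires no alignment.

**Corollary 1.** *For any fragment $H$, we have $F(P+H,Q+H)=F(P,Q)$. Let $\tilde P$ and $\tilde Q$ be obtained by inserting $H$ into any bond of $P$ and any bond of $Q$. If they have at most $N$ atoms and at most $c$ rings per system, then*

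$$
\frac{d(P,Q)-6}{40N}\le-\ln F(\tilde P,\tilde Q)\le\frac{Cc\ln N}{6N}\,[d(P,Q)+6].
$$

*Proof.* The phases in Eq. (1) are additive, which proves the identity. The molecules $\tilde P$ and $\tilde Q$ are within three edits of $P+H$ and $Q+H$, respectively. Property 3 gives $|d(\tilde P,\tilde Q)-d(P,Q)|\le6$, and Eq. (5) applies. ∎

For a fixed dataset, the number of qubits need not depend on molecular size at all.

**Corollary 2.** *Fix $\gamma>0$, $0<\varepsilon<1$ and a dataset of $n\ge2$ molecules as in Theorem 1. On $2\log_2(1/\varepsilon)+\log_2\log_2n+O(1)$ qubits, with probability at least $0.99$ all pairs satisfy*

$$
e^{-2\gamma Cc\ln N\,d(P,Q)}-\varepsilon\le F(P,Q)\le e^{-2\gamma d(P,Q)}+\varepsilon.
$$

*Proof.* Theorem 1 and Jensen's inequality place $\mathbb Ee^{-\gamma D}$ between $e^{-\gamma Cc\ln N\,d}$ and $e^{-\gamma d}$. By Hoeffding's inequality, $M=O(\varepsilon^{-2}\log n)$ brings every overlap in Eq. (2) within $\varepsilon/2$ of its mean. ∎

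### B. Large ring systems

Ladder polymers and narrow nanotubes have unbounded $c$ but bounded treewidth. For these we use the *chemical distance per mole*,

$$
d_*(P,Q)=\inf_{n\ge1}\frac{d(nP,nQ)}{n}\le d(P,Q).
$$

An edit changes the multiset of components in at most three entries, so $d_*\ge1/3$ for distinct molecules. This distance controls extensive properties: if $f$ is additive over components and changes by at most one per edit, then $|f(P)-f(Q)|\le d_*(P,Q)$.

**Theorem 3.** *For every $w\ge1$ there is a deterministic additive feature map $\Psi$, independent of atom order, such that molecules with at most $N$ atoms and treewidth at most $w$ satisfy*

$$
d_*(P,Q)\le\|\Psi(P)-\Psi(Q)\|_1\le2^{O(w)}\ln N\cdot d_*(P,Q).
$$

*Consequently there is an encoding on $2\log_2N+\log_2\log_2N+O(w)$ qubits with $F\ge1/25$ and distortion $2^{O(w)}\log N$ with respect to $d_*$.*

The proof uses two standard facts [19].

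- **Important cuts.** For disjoint vertex sets $X,Y$, there are at most $4^k$ important $(X,Y)$-cuts of size at most $k$. An important cut is an inclusion-minimal edge cut such that no cut of equal or smaller size leaves a strictly larger set reachable from $X$.
- **Balanced separators.** A graph of treewidth at most $w$ with nonnegative vertex weights has a set of at most $w+1$ vertices whose removal leaves components of at most half the total weight.

The counting step follows the anti-isolation idea of Marx and Razgon [20], combined with backwards analysis [21].

*Proof.* A *$k$-patch* is a connected set of atoms with at most $k$ bonds leaving it. For any set of atoms $U$, an atom $x\in U$ lies in at most $4^k$ maximal $k$-patches within $U$. Indeed, either its whole component lies in $U$, or the boundary of each such patch is an important cut between $x$ and the complement of $U$.

Put $k=8(w+2)$, and write "patch" for $k$-patch. Divide $U$ into *cells*, placing two atoms together when they lie in exactly the same maximal patches of $U$. Let $G_U$ be the disjoint union of the subgraphs of $G$ induced on the cells. Then $G_\varnothing=0$, and $G_U=G$ when $U$ contains every atom. Adding an atom $v$ to $U$ defines the reaction $r(U,v)=G_{U+v}-G_U$.

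**Size of a reaction.** At most $4^k$ new maximal patches appear, all containing $v$. An old maximal patch $Y$ ceases to be maximal only if it lies in a new one $X$.

Weight each atom of $X$ by its number of bonds leaving $X$, and take a balanced separator $Z$ of $G[X]$. The graph $G[X]-Z-v$ has at most $4(w+2)$ components. Each has at most $k/2+4(w+2)=k$ leaving bonds, and so is a patch in $U$. Thus $Y$ either meets $Z$ or equals one of these components. For each $X$ there are at most $(w+1)4^k+4(w+2)\le k4^k$ choices of $Y$.

A bond within $U$ belongs to $G_U$ precisely when it leaves no maximal patch. Allowing five edits for $v$ and its bonds, we obtain

$$
\|r(U,v)\|\le a:=5+k(4^k+k16^k).
$$

**The map and the lower bound.** Add the atoms in a uniformly random order. Define $\Psi_r(G)$ as $a$ times the expected number of steps with reaction $r$. This map is additive, its entries are rational, and $\|\Psi(G)\|_1\le aN$.

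The reactions telescope, so $G=a^{-1}\sum_r\Psi_r(G)\,r$. Choose $n$ to clear the denominators of $a^{-1}[\Psi(P)-\Psi(Q)]$. Property 3 then gives

$$
d(nP,nQ)\le n\|\Psi(P)-\Psi(Q)\|_1.
$$

**The upper bound.** Let $G'$ be $G$ with the bond $xy$ deleted, and use the same order for both. At the step $(U,v)$, put $B_0=\{v\}$. Let $B_{i+1}$ be the union of all patches of $G$ or $G'$ that lie within $U+v$ and meet $B_i$.

If $u\in U\setminus B_2$, every patch through $u$ avoids $B_1$. No atom of such a patch shares a patch with $v$, so the cell of $u$ is unchanged by the step. Hence the reaction involves only cells contained in $B_2$.

The cell of an atom in $B_2$ lies in $B_3$. It is determined by the patches that meet $B_3$, and these lie in $B_4$. If $B_4$ avoids $x$ and $y$, those patches and their induced subgraphs are the same in $G$ and $G'$. The two reactions then agree.

If $x\in B_4$, a union of at most four patches gives a $(4k+1)$-patch $Y\subseteq U+v$ of $G$ containing $x$ and $v$. Either $v=x$, or the component of $x$ in $Y-v$ is a $(4k+5)$-patch within $U$ that is adjacent to $v$. In the latter case, $v$ is adjacent to one of the at most $4^{4k+5}$ maximal $(4k+5)$-patches of $U$ through $x$. The same argument applies to $y$.

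For fixed $U$, the reactions can therefore differ for at most

$$
b=2+2(4k+5)4^{4k+5}
$$

choices of $v$. Given $U$, the next atom is uniform among those remaining. The expected number of differing steps is at most $b\sum_{j=1}^N1/j$, so one edit changes $\Psi$ by at most $2ab(1+\ln N)$.

A shortest sequence of edits from $nP$ to $nQ$ can be chosen so that every component has at most $N$ atoms and treewidth at most $w$. Additivity gives

$$
n\|\Psi(P)-\Psi(Q)\|_1\le2ab(1+\ln N)\,d(nP,nQ).
$$

Dividing by $n$ and taking the infimum proves the upper bound. The encoding follows from Property 7 with $\delta=d_*$ and $\Lambda=2aN$. ∎

## V. Discussion

The table compares the two encodings for molecules with at most $N$ atoms.

| | QMSE [1] | QMAE (Theorem 2) |
|---|---|---|
| Input | SMILES string | Molecular graph |
| Qubits | $N$ | $(2+o(1))\log_2N$ |
| Distortion of chemical distance | $\Omega(N)$ on chains | $O(c\log N)$ |
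| Fidelity at distance two | Can be $e^{-\Omega(N)}$ | $1-O(c\log N/N)$ |
| Smallest fidelity | $e^{-\Omega(N)}$ | At least $1/25$ |
| Common fragments | Cancel exactly when aligned | Cancel up to six edits in any position |
| Gates | $O(N)$ | $O(N^2\log N)$ |

Equation (5) replaces qualitative injectivity by a measurable separation. Distinct molecules have infidelity $\Omega(1/N)$, so $O(N)$ repetitions of the overlap test detect the difference with constant probability. The fidelity never becomes exponentially small. By Property 2, no encoding with this separation and independence of atom order can retain exact chain contraction.

The results have definite limits. The gate count exceeds that of QMSE, although Corollary 2 needs only $O(\varepsilon^{-2}\log n)$ gates for a fixed dataset. The constants are large and have not been optimised, so the upper bounds are asymptotic statements and say little about very small molecules. Theorem 3 concerns $d_*$, and we do not claim a practical method for computing its feature map.

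We report no numerical tests and claim no quantum speed-up. The QMAE fidelity is classically computable from Eq. (2). The QMSE fidelity at constant depth can likewise be estimated classically to inverse-polynomial additive error, by the general algorithm of Coudron *et al.* [22].

## VI. Conclusion

We have constructed a molecular encoding on logarithmically many qubits that is independent of atom order and whose fidelity follows the chemical distance. For a bounded number of rings per ring system, it reduces the distortion from the linear value of QMSE to a logarithmic one. The underlying $\ell_1$ embedding applies to unordered graphs with rings and can also be used as a classical fingerprint.

Two mathematical questions follow from Theorem 3: whether $d_*$ can be replaced by $d$, and whether the dependence on treewidth can be made polynomial. It also remains to test how far the typical distortion on chemical datasets falls below the worst-case bound.
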